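# The upper-modular elements of the lattices of semigroup varieties and of monoid varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all upper-modular elements of the lattice of semigroup varieties and of the lattice of monoid varieties. The main new result is that every variety of semigroups with completely regular square is upper-modular. This completes a classification begun by Vernikov in 2008 and answers two questions posed by Gusev in 2018.

## 1. Introduction

An element $x$ of a lattice is *upper-modular* if
$$y\le x\ \Longrightarrow\ x\wedge(y\vee z)=y\vee(x\wedge z)$$
for all $y,z$. It is *codistributive* if $x\wedge(y\vee z)=(x\wedge y)\vee(x\wedge z)$ for all $y,z$. Codistributive elements are upper-modular.

Let $\mathbb{SEM}$ and $\mathbb{MON}$ be the lattices of all semigroup varieties and of all monoid varieties. Their special elements are surveyed in [12] and [5]. In both lattices the description of upper-modular elements has remained open.

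We write $\mathbf T$, $\mathbf{SL}$, $\mathbf{LZ}$ and $\mathbf{RZ}$ for the varieties of trivial semigroups, semilattices, left zero semigroups and right zero semigroups. Put
$$\mathbf C=\operatorname{var}\{x^2\approx x^3,\ xy\approx yx\},\qquad \mathbf P=\operatorname{var}\{xy\approx x^2y,\ x^2y^2\approx y^2x^2\},$$
and let $\overleftarrow{\mathbf P}$ be the dual of $\mathbf P$.

A variety is *completely regular* if it satisfies $x\approx x^{n+1}$ for some $n\ge1$. It has *completely regular square* if it satisfies $xy\approx(xy)^{n+1}$ for some $n\ge1$. It has *degree $\le2$* if all its nilsemigroups have zero multiplication, and *degree $>2$* otherwise.

### Previously known results

**Theorem A** (Vernikov [11], building on [10]).

1. *A semigroup variety of degree $>2$ is upper-modular in $\mathbb{SEM}$ if and only if it has one of the forms (i)–(iii) in Theorem 1 below.*
2. *An upper-modular semigroup variety of degree $\le2$ has one of the forms (iv)–(vi).*

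**Theorem B** (Gusev [3, Propositions 1.3 and 1.4]). *A proper monoid variety that is upper-modular in $\mathbb{MON}$ is commutative or completely regular. Every commutative monoid variety is codistributive in $\mathbb{MON}$.*

It remained to decide which varieties of the forms (iv)–(vi), and which completely regular monoid varieties, are upper-modular. Gusev asked whether every completely regular monoid variety is upper-modular [3, Question 4.1]. He also asked whether $\mathbb{MON}$ has an upper-modular element that is not codistributive [3, Question 4.2]. The second question is repeated in [5, Section 9].

### New results

**Theorem 1.** *A semigroup variety $\mathbf V$ is upper-modular in $\mathbb{SEM}$ if and only if one of the following holds:*

- (i) *$\mathbf V$ is the variety of all semigroups;*
- (ii) *$\mathbf V=\mathbf M\vee\mathbf N$, where $\mathbf M\in\{\mathbf T,\mathbf{SL}\}$ and $\mathbf N$ is a commutative nilvariety satisfying $x^2y\approx xy^2$;*
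- (iii) *$\mathbf V=\mathbf G\vee\mathbf M\vee\mathbf N$, where $\mathbf G$ is a variety of periodic abelian groups, $\mathbf M\in\{\mathbf T,\mathbf{SL},\mathbf C\}$, and $\mathbf N$ is commutative and satisfies $x^2y\approx0$;*
- (iv) *$\mathbf V$ has completely regular square;*
- (v) *$\mathbf V=\mathbf K\vee\mathbf P$, where $\mathbf K$ is completely regular and $\mathbf{RZ}\not\subseteq\mathbf K$;*
- (vi) *$\mathbf V=\mathbf K\vee\overleftarrow{\mathbf P}$, where $\mathbf K$ is completely regular and $\mathbf{LZ}\not\subseteq\mathbf K$.*

The new assertion is that **every** variety in (iv)–(vi) is upper-modular. The rest is Theorem A.

**Theorem 2.** *A monoid variety is upper-modular in $\mathbb{MON}$ if and only if it is commutative, completely regular, or the variety of all monoids. Moreover, $\mathbb{MON}$ has upper-modular elements that are not codistributive.*

Thus both of Gusev's questions have affirmative answers.

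### The method

Our method resembles a device in Gusev's classification of the modular elements of $\mathbb{MON}$ [4]. In Claim 3 of that paper, both sides of an identity of one variety are rewritten until the identity also holds in a second variety. It then holds in their join, and the rewriting can be undone. His pentagons are likewise built from derivations with three steps: the first and last hold in $\mathbf V$, and the middle one holds in another variety.

We show that, for suitable $\mathbf V$ and for arbitrary $\mathbf Z\supseteq\mathbf{SL}$, *every* identity of $\mathbf V\wedge\mathbf Z$ has such a three-step derivation (Proposition 8).

The connection between three-step joins and the modular law goes back to Jónsson [6]. Our induction cuts words at the first occurrence of a letter, following Green and Rees [2] and Polák [9]. Pastijn [7] and Petrich and Reilly [8] proved that the lattice of completely regular varieties is modular. Volkov and Ershova [14] extended this to varieties with completely regular square. Those results concern three varieties inside the class, whereas we allow $\mathbf Z$ to be any semigroup variety.

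We do not use these modularity theorems. In particular, we obtain an independent proof of the modularity result of [14]. According to a footnote in [1], its published proof has a gap, which Shaprynskiĭ found and showed how to fill.

## 2. Preliminaries

Let $X$ be a countably infinite alphabet. Words are nonempty unless said to lie in $X^*$ or in $A^*$ for some $A\subseteq X$. The *content* $\operatorname{alph}(w)$ of a word $w$ is its set of letters. A letter of $w$ is *simple* if it occurs once in $w$, and *multiple* otherwise.

A *theory* is a fully invariant congruence on $X^+$. Theories correspond to varieties by an order-reversing bijection, and the join of two theories is the transitive closure of their union. A theory is *regular* if related words have the same content, that is, if its variety contains $\mathbf{SL}$. We write $\theta\zeta\theta$ for the set of pairs $(a,c)$ such that $a\mathrel\theta u\mathrel\zeta v\mathrel\theta c$ for some $u,v$.

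The variety $\mathbf{SL}$ is an atom and a neutral element of $\mathbb{SEM}$ (see [13]). Hence $\mathbf U\mapsto(\mathbf U\wedge\mathbf{SL},\mathbf U\vee\mathbf{SL})$ is a lattice embedding whose first coordinate lies in a two-element lattice. To verify an instance of the modular law, we may therefore join all three varieties with $\mathbf{SL}$.

Consequently, $\mathbf V$ is upper-modular if the theory $\theta$ of $\mathbf V\vee\mathbf{SL}$ satisfies
$$\eta\cap(\theta\vee\zeta)\subseteq\theta\vee(\eta\cap\zeta)\quad\text{for all regular theories }\zeta\text{ and }\eta\supseteq\theta. \tag{1}$$
The reverse inclusion always holds.

**Lemma 3.** *If $\theta\subseteq\eta$, then $\eta\cap\theta\zeta\theta\subseteq\theta\vee(\eta\cap\zeta)$.*

*Proof.* If $a\mathrel\eta c$ and $a\mathrel\theta u\mathrel\zeta v\mathrel\theta c$, then $u\mathrel\eta v$. ∎

Fix $n\ge1$, and let $\sigma_n$ be the theory generated by $xy\approx(xy)^{n+1}$. For a regular theory $\theta\supseteq\sigma_n$ and a finite set $A\subseteq X$ with $|A|\ge2$, let $D(\theta,A)$ be the semigroup of $\theta$-classes $\overline w$ of words $w$ with content $A$. We use Green's relations $\mathcal R,\mathcal L,\mathcal H$ in this semigroup. The next lemma is known (see [1, Section 1]); we include a short proof.

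**Lemma 4.** *The semigroup $D(\theta,A)$ is completely simple and satisfies $x\approx x^{n+1}$. If $\operatorname{alph}(w)=A$ and $s\in A^*$, then $\overline{ws}\mathrel{\mathcal R}\overline w$ and $\overline{sw}\mathrel{\mathcal L}\overline w$.*

*Proof.* The identity holds because words with content $A$ have length at least 2.

Let $x\in A$, and write $w=uxv$ with $u,v\in A^*$. Then
$$w^2=u(xvuxv)\mathrel\theta u(xvuxv)^{n+1}=w^2xr$$
for some $r\in A^*$. Multiplying on the left by $w^{n-1}$ gives $w\mathrel\theta wxr$. By induction on length, for every $s\in A^*$ there is $r\in A^*$ with $w\mathrel\theta wsr$. Hence
$$w\mathrel\theta ws\cdot rw^n,\qquad ws\mathrel\theta w\cdot s(ws)^n,$$
and so $\overline{ws}\mathrel{\mathcal R}\overline w$. The statement for $\mathcal L$ is dual.

It follows that $d\mathrel{\mathcal R}dd'\mathrel{\mathcal L}d'$ for all elements $d,d'$. Thus $D(\theta,A)$ is simple and a union of groups, so it is completely simple. ∎

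**Lemma 5.** *Let $D$ be a completely simple semigroup satisfying $x\approx x^{n+1}$. Let $\tau$ be a reflexive relation on $D$ that is a subsemigroup of $D\times D$. If $(a,c)$ lies in the transitive closure of $\tau$ and $(a^n,c^n)\in\tau$, then $(a,c)\in\tau$.*

*Proof.* Put $e=a^n$ and $f=c^n$. Then $eDe$ and $fDf$ are groups containing $a$ and $c$ respectively. The restriction of $\tau$ to $eDe$ is transitive, because
$$(p,r)=(p,q)(q^{-1},q^{-1})(q,r).$$
The map $d\mapsto ede$ preserves $\tau$. Applying it to a $\tau$-chain from $a$ to $c$, we get $(a,ece)\in\tau$.

Put $g=fef\in fDf$. Since $c=fcf$, the relation $\tau$ contains
$$(e,f)(a,ece)(e,f)=(a,gcg)\qquad\text{and}\qquad(e,f)(e,e)(e,f)=(e,g).$$
It therefore contains $(e,g)^{2n-1}=(e,g^{-1})$, and hence also
$$(e,g^{-1})(a,gcg)(e,g^{-1})=(a,c).\qquad∎$$

## 3. Cutting identities at a first occurrence

Call a regular theory *ordered* if, in any two related words, the first occurrences of the letters come in the same order.

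For a regular theory $\xi$, define a relation $\xi_0$ on $X^+$ by
$$p\mathrel{\xi_0}q\iff pzs\mathrel\xi qzt\ \text{ for some letter }z\notin\operatorname{alph}(pq)\text{ and some }s,t\in X^*.$$
Substituting for $z$ shows that this is equivalent to the following condition:
$$\text{for every }w\in X^+\text{ there are }s,t\in X^*\text{ with }pws\mathrel\xi qwt. \tag{2}$$
The map $\xi\mapsto\xi_0$ preserves inclusion.

**Lemma 6.**

- (a) *The relation $\xi_0$ is a theory containing $\xi$. It is regular if $\xi$ is ordered.*
- (b) *The theory $\sigma_n$ is ordered, and $(\sigma_n)_0=\sigma_n$.*
- (c) *If $\theta$ and $\zeta$ are ordered, then so is $\theta\vee\zeta$, and $(\theta\vee\zeta)_0\subseteq\theta_0\vee\zeta_0$.*
- (d) *If $\eta$ and $\zeta$ are regular and contain $\sigma_n$, then $\eta_0\cap\zeta_0\subseteq(\eta\cap\zeta)_0$.*

*Proof.* (a) Clearly $\xi_0$ is symmetric, contains $\xi$, and is stable under left multiplication. It is stable under right multiplication by (2).

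Let $p\mathrel{\xi_0}q$, and let $\varphi$ be a substitution. Since $z\notin\operatorname{alph}(pq)$, we may redefine $\varphi(z)$ to be a letter outside $\varphi(pq)$. This shows that $\varphi(p)\mathrel{\xi_0}\varphi(q)$.

For transitivity, let $p\mathrel{\xi_0}q\mathrel{\xi_0}r$ and $w\in X^+$. Choose $s,t$ with $pws\mathrel\xi qwt$, and then $s',t'$ with $q(wt)s'\mathrel\xi r(wt)t'$. Then $pwss'\mathrel\xi rwtt'$.

Finally, if $\xi$ is ordered, the same letters precede the first $z$ in $pzs$ and in $qzt$. So $\xi_0$ is regular.

(b) The theory $\sigma_n$ is the equivalence relation generated by the pairs $(uwv,uw^{n+1}v)$ with $u,v\in X^*$ and $|w|\ge2$. The two words in such a pair have the same order of first occurrences. Consider their prefixes before the first $z$. If $z$ occurs in $uw$, these prefixes coincide. Otherwise they form another pair of the same kind. Both claims follow.

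(c) The first claim is clear. For the second, take a chain of $\theta$- and $\zeta$-steps from $pzs$ to $qzt$, and cut each word just before its first $z$. The result is a chain of $\theta_0$- and $\zeta_0$-steps from $p$ to $q$.

(d) Let $(p,q)\in\eta_0\cap\zeta_0$. Choose $z\notin\operatorname{alph}(pq)$, and put $w=zpq$ and $B=\operatorname{alph}(w)$.

Let $\xi$ be either $\eta$ or $\zeta$. By (2), $pws\mathrel\xi qwt$ for some $s,t$. Substituting $z$ for all letters outside $B$, we may assume $s,t\in B^*$. By Lemma 4, the classes of $pw$ and $qw$ are $\mathcal R$-related in $D(\xi,B)$. An idempotent is a left identity for its $\mathcal R$-class, so
$$(pw)^nqw\mathrel\xi qw.$$
This identity does not depend on the choice of $\xi$, so it lies in $\eta\cap\zeta$. Its sides begin with $pz$ and $qz$, as required. ∎

**Lemma 7.** *Let $\xi$ be a regular theory.*

- (a) *Suppose that $\xi$ is not ordered. Then for all words $w,a,c$ and all sufficiently large $N$ there are $s,t\in X^*$ with $w^Nas\mathrel\xi w^Nct$.*
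- (b) *Suppose that $\xi$ relates two words of length at least 2 with the same first letter and different second letters. Then $\xi_0$ contains $x\approx x^m$ for some $m\ge2$.*

*Proof.* (a) Take an identity of $\xi$ in which two letters $y,z$ first occur in different orders on the two sides. Substitute a third letter $x$ for all other letters. This gives $x^iyu\mathrel\xi x^jzv$ with $i,j\ge0$ and $u,v\in X^*$. For $N\ge\max(i,j)$, substitute
$$x\mapsto w,\qquad y\mapsto w^{N-i}a,\qquad z\mapsto w^{N-j}c.$$

(b) Let $x$ be the common first letter. One of the two second letters, say $y$, differs from $x$. Substitute $x$ for all letters other than $y$. Since $\xi$ is regular, we obtain $xyu\mathrel\xi x^myv$ with $m\ge2$ and $u,v\in X^*$. ∎

## 4. Three-step derivations

Call a triple $(\theta,\eta,\zeta)$ of regular theories *admissible* if
$$\sigma_n\subseteq\theta\subseteq\eta\subseteq\theta\vee\zeta$$
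and at least one of the following conditions holds:

- (I) $\theta=\sigma_n$;
- (II) $x\mathrel\theta x^{n+1}$;
- (III) $\sigma_n\subseteq\zeta$ and $\eta\cap\zeta\subseteq\theta$.

Under (I) and (II), the regular theory $\zeta$ is arbitrary.

**Proposition 8.** *If $(\theta,\eta,\zeta)$ is admissible, then $\eta\subseteq\theta\zeta\theta$.*

*Proof.* Let $a\mathrel\eta c$ and $A=\operatorname{alph}(a)$. We use induction on $|A|$, for all admissible triples simultaneously.

**Induction base.** Let $a=x^i$ and $c=x^j$. We may assume that $i<j$. By regularity, a chain of $\theta$- and $\zeta$-steps from $a$ to $c$ consists of powers of $x$. If $\zeta$ is trivial on these powers, then $a\mathrel\theta c$.

Otherwise let $d$ and $e$ be the periods of $x$ modulo $\zeta$ and $\theta$ respectively. Then $\gcd(d,e)$ divides $j-i$, so $j\equiv i+kd\pmod e$ for some $k\ge1$. The index of $x$ modulo $\theta$ is at most 2.

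There is $i'$, not smaller than the index of $x$ modulo $\zeta$, with $x^i\mathrel\theta x^{i'}$. This is clear if the $\theta$-class of $x^i$ is infinite. If it is finite, then $i=1$ and the class is $\{x\}$. In that case the $\zeta$-class of $x$ is nontrivial, so $x$ has index 1 modulo $\zeta$ and we take $i'=1$. Now
$$x^i\mathrel\theta x^{i'}\mathrel\zeta x^{i'+kd}\mathrel\theta x^j.$$

**Induction step.** Let $|A|\ge2$. Put $D=D(\theta,A)$ and
$$\tau=\{(\overline u,\overline v):u\mathrel\zeta v,\ \operatorname{alph}(u)=A\}.$$
This is a reflexive relation on $D$ and a subsemigroup of $D\times D$. Its transitive closure contains $(\overline a,\overline c)$. We must show that $(\overline a,\overline c)\in\tau$.

Call words $u,v$ with content $A$ *linked* if some $(d,d')\in\tau$ satisfies $d\mathrel{\mathcal R}\overline u$ and $d'\mathrel{\mathcal R}\overline v$. This property depends only on the $\mathcal R$-classes of $\overline u$ and $\overline v$. For such words $u,v$ and any $s,t\in X^*$, we have:

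- (L1) if $us\mathrel\theta vt$, then $\overline u\mathrel{\mathcal R}\overline v$, and in particular $u,v$ are linked;
- (L2) if $us\mathrel\zeta vt$, then $u,v$ are linked.

To see this, substitute a letter of $A$ for all letters outside $A$ and apply Lemma 4. By the definition of $\theta_0$ and $\zeta_0$, statement (L1) also holds with $\theta_0$ in place of $\theta$, and (L2) holds with $\zeta_0$ in place of $\zeta$.

**Claim.** *The words $a$ and $c$ are linked.*

*Case 1: both $\theta$ and $\zeta$ are ordered.* Then $\eta$ is ordered too. Let $z$ be the letter whose first occurrence in $a$ comes last. We have $a=pzs$ and $c=qzt$, where $p$ and $q$ have content $A\setminus\{z\}$ and $p\mathrel{\eta_0}q$.

The triple $(\theta_0,\eta_0,\zeta_0)$ is admissible. Indeed, regularity and the required inclusions follow from Lemma 6(a),(c). Condition (I) is inherited by Lemma 6(b), condition (II) by Lemma 6(a), and condition (III) by Lemma 6(a),(d).

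By induction there are words $p',q'$ with content $A\setminus\{z\}$ such that $p\mathrel{\theta_0}p'\mathrel{\zeta_0}q'\mathrel{\theta_0}q$. Hence
$$pz\mathrel{\theta_0}p'z\mathrel{\zeta_0}q'z\mathrel{\theta_0}qz.$$
By (L1) and (L2), the words $pz$ and $qz$ are linked. By Lemma 4, so are $a$ and $c$.

*Case 2: $\theta$ or $\zeta$ relates two words with different first letters.* Substitute $a$ and $c$ for these two letters, and apply (L1) or (L2).

Assume from now on that neither Case 1 nor Case 2 holds. Then some $\xi\in\{\theta,\zeta\}$ is not ordered, and $a$ and $c$ begin with the same letter $x$.

*Case 3: $a$ and $c$ have a common prefix $w$ of length 2.* For every multiple $N$ of $n$ we have $a\mathrel\theta w^Na$ and $c\mathrel\theta w^Nc$. For large $N$, the words $w^Na$ and $w^Nc$ are linked by Lemma 7(a) and (L1) or (L2). Hence $a$ and $c$ are linked.

*Case 4: the second letters of $a$ and $c$ differ.* Suppose first that
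$$x\mathrel{\theta_0}x^m\quad\text{for some }m\ge2. \tag{3}$$
Then $a\mathrel{\theta_0}x^Na$ and $c\mathrel{\theta_0}x^Nc$ for every multiple $N$ of $m-1$. For large $N$, the words $x^Na$ and $x^Nc$ are linked by Lemma 7(a). By (L1), so are $a$ and $c$.

Now suppose that (3) fails. In a chain of $\theta$- and $\zeta$-steps from $a$ to $c$, all words have content $A$ and first letter $x$, and some step changes the second letter. By Lemma 7(b), this is a $\zeta$-step, and $x\mathrel{\zeta_0}x^m$ for some $m\ge2$. The same lemma, applied to $a\mathrel\eta c$, gives $x\mathrel{\eta_0}x^{m'}$ for some $m'\ge2$. Therefore
$$\bigl(x,\ x^{1+(m-1)(m'-1)}\bigr)\in\eta_0\cap\zeta_0.$$

Condition (III) would now imply (3), by Lemma 6(d). Condition (II) implies (3) directly. Hence (I) holds, so $\theta$ is ordered and $\xi=\zeta$. For a large multiple $N$ of $m-1$, Lemma 7(a) gives $s,t\in X^*$ with
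$$as\mathrel{\zeta_0}x^Nas\mathrel\zeta x^Nct\mathrel{\zeta_0}ct.$$
Thus $as\mathrel{\zeta_0}ct$, and (L2) applies. The Claim is proved.

By the Claim, there is $(d,d')\in\tau$ with $d\mathrel{\mathcal R}\overline a$ and $d'\mathrel{\mathcal R}\overline c$. Reversing all words preserves admissibility, so the Claim also gives $(h,h')\in\tau$ with $h\mathrel{\mathcal L}\overline a$ and $h'\mathrel{\mathcal L}\overline c$.

Since $D$ is completely simple, $dh\mathrel{\mathcal H}\overline a$ and $d'h'\mathrel{\mathcal H}\overline c$. Therefore
$$(\overline a^{\,n},\overline c^{\,n})=(dh,d'h')^n\in\tau.$$
Lemma 5 now gives $(\overline a,\overline c)\in\tau$. ∎

Taking $\eta=\theta\vee\zeta$ gives the following.

**Corollary 9.** *Let $\theta$ and $\zeta$ be regular theories. If $\theta=\sigma_n$ or $x\mathrel\theta x^{n+1}$, then $\theta\vee\zeta=\theta\zeta\theta$.*

**Remark.** The corollary does not extend to all $\theta\supseteq\sigma_n$, which is why condition (III) is needed. Let $\theta$ be the theory of $\operatorname{var}\{xyz\approx xy\}\vee\mathbf{SL}$, and let $\zeta$ be the theory of left regular bands. Then
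$$xyz\mathrel\zeta x^2yz\mathrel\theta x^2zy\mathrel\zeta xzy.$$
However, $(xyz,xzy)\notin\theta\zeta\theta$, because $\theta$ preserves the first two letters and $\zeta$ is ordered.

## 5. Varieties with completely regular square

**Proposition 10.** *Every regular theory $\theta\supseteq\sigma_n$ satisfies (1). Hence every semigroup variety with completely regular square is upper-modular in $\mathbb{SEM}$.*

*Proof.* Let $\zeta$ and $\eta\supseteq\theta$ be regular. Put
$$\zeta'=\sigma_n\vee\zeta,\qquad \theta'=\theta\vee(\eta\cap\zeta'),\qquad \eta'=\eta\cap(\theta\vee\zeta').$$
Then $\sigma_n\subseteq\theta'\subseteq\eta'\subseteq\theta'\vee\zeta'$ and $\eta'\cap\zeta'=\eta\cap\zeta'\subseteq\theta'$. So $(\theta',\eta',\zeta')$ is admissible by (III). Proposition 8 and Lemma 3 give
$$\eta'\subseteq\theta'\vee(\eta'\cap\zeta')=\theta'.$$

By Corollary 9, $\zeta'=\sigma_n\zeta\sigma_n$. Since $\sigma_n\subseteq\eta$, Lemma 3 gives $\eta\cap\zeta'\subseteq\sigma_n\vee(\eta\cap\zeta)$. Therefore
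$$\eta\cap(\theta\vee\zeta)=\eta'\subseteq\theta'\subseteq\theta\vee(\eta\cap\zeta),$$
which is (1).

If $\mathbf V$ satisfies $xy\approx(xy)^{n+1}$, then so does $\mathbf V\vee\mathbf{SL}$. This gives the second assertion. ∎

## 6. The varieties $\mathbf K\vee\mathbf P$

Let $\pi$ be the theory of $\mathbf P$. Call a word *closed* if its last letter is multiple in it. It is well known that $u\mathrel\pi v$ if and only if $\operatorname{alph}(u)=\operatorname{alph}(v)$ and one of the following holds:

- both words are closed;
- both words end in the same letter, and it is simple in both.

Indeed, the relation so described is a theory containing the defining identities of $\mathbf P$. Conversely, those identities allow one to square every non-final letter and to permute squares, and this brings related words to a common form.

**Proposition 11.** *If $\mathbf K$ is completely regular and $\mathbf{RZ}\not\subseteq\mathbf K$, then $\mathbf K\vee\mathbf P$ is upper-modular in $\mathbb{SEM}$.*

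*Proof.* We have $\mathbf{SL}\subseteq\mathbf P$. Also $\mathbf{RZ}\not\subseteq\mathbf K\vee\mathbf{SL}$, because $\mathbf{SL}$ is neutral and $\mathbf{RZ}$ is an atom. So we may assume that $\mathbf{SL}\subseteq\mathbf K$. Let $\kappa$ be the theory of $\mathbf K$, and choose $n$ with $x\mathrel\kappa x^{n+1}$. The theory of $\mathbf K\vee\mathbf P$ is $\theta=\kappa\cap\pi$.

Every member of $\mathbf K$ is a semilattice of completely simple semigroups. As $\mathbf{RZ}\not\subseteq\mathbf K$, these components are left groups, so each idempotent is a right identity in its component. Hence
$$qp^n\mathrel\kappa q\quad\text{whenever }\operatorname{alph}(p)=\operatorname{alph}(q). \tag{4}$$
Put $g=(xy)^n$ and $f=x^n$. By (4), $gfg\mathrel\kappa gf$, so $gf$ is idempotent modulo $\kappa$. It is therefore a right identity for $xy$, and we obtain
$$xyx^n\mathrel\kappa xy. \tag{5}$$

Let $\omega$ be the theory consisting of the trivial pairs and of the pairs in $\kappa$ whose sides both have length at least 2. It is regular and contains both $\theta$ and $\sigma_n$.

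**Step 1.** *For every regular theory $\zeta$, we have $\pi\cap(\kappa\vee\zeta)\subseteq\theta\zeta\theta$.*

Let $(a,c)\in\pi\cap(\kappa\vee\zeta)$ with $a\ne c$. Suppose first that both words are closed. By Corollary 9, $a\mathrel\kappa u\mathrel\zeta v\mathrel\kappa c$ for some $u,v$. The words $u^{n+1}$ and $v^{n+1}$ are closed, so
$$a\mathrel\theta u^{n+1}\mathrel\zeta v^{n+1}\mathrel\theta c.$$

Otherwise $a=py$ and $c=qy$, where $p,q$ are nonempty, have the same content, and do not contain $y$. Substituting $p^n$ for $y$ and using (4), we get $(p,q)\in\kappa\vee\zeta$. By Corollary 9, $p\mathrel\kappa u\mathrel\zeta v\mathrel\kappa q$ for some $u,v$. These words do not contain $y$, so
$$a\mathrel\theta uy\mathrel\zeta vy\mathrel\theta c.$$

**Step 2.** *If $\xi$ is regular and $\xi\not\subseteq\pi$, then $\xi\cap\omega$ contains a pair $(x^Ny,w)$, where $N$ is a positive multiple of $n$ and $w$ is closed. In particular, $\xi\cap\omega\not\subseteq\pi$.*

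There is a pair $u\mathrel\xi v$ such that $u$ ends in a simple letter $y$, while $y$ is not a simple last letter of $v$. Let $k\ge1$ be the number of occurrences of $y$ in $v$.

If $k=1$, then $y$ is not last in $v$. Multiply both words on the left by a new letter, and substitute $x^n$ for all letters other than $y$. This gives
$$x^{in}y\mathrel\xi x^{jn}yx^{ln}\qquad\text{with }i,j,l\ge1.$$
By (5), this pair lies in $\omega$, and its right side is closed.

Let $k\ge2$. Substitute $x$ for all letters other than $y$, and either $x$ or $x^2$ for $y$. At least one of the two resulting identities is nontrivial. Hence $e=x^N$ is idempotent modulo $\xi$ for some positive multiple $N$ of $n$.

Now substitute $ey$ for $y$ and $e$ for all other letters in $u\mathrel\xi v$. We get
$$ey\mathrel\xi(ey)^k\qquad\text{or}\qquad ey\mathrel\xi(ey)^ke.$$
The first relation implies $ey\mathrel\xi(ey)^{1+n(k-1)}$. The second implies $ey\mathrel\xi eye$. Both of these consequences have closed right sides, and they lie in $\omega$ by $x\mathrel\kappa x^{n+1}$ and (5) respectively.

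**Step 3.** *If $\xi\supseteq\theta$ is regular and $\xi\not\subseteq\pi$, then $\omega\subseteq\xi$.*

Take $(x^Ny,w)$ as in Step 2. The words $w$ and $x^Ny^{n+1}$ are closed and $\kappa$-related, so they are $\theta$-related. Hence $x^Ny\mathrel\xi x^Ny^{n+1}$, and
$$xy\mathrel\theta x^{N+1}y\mathrel\xi x^{N+1}y^{n+1}\mathrel\theta xy^{n+1}.$$
Thus every word of length at least 2 is $(\xi\cap\kappa)$-related to a closed word. Closed words related by $\kappa$ are related by $\theta$, and hence by $\xi$. So $\omega\subseteq\xi$.

**Step 4.** *The theory $\theta$ satisfies (1).*

Let $\zeta$ and $\eta\supseteq\theta$ be regular. If $\eta\subseteq\pi$ or $\zeta\subseteq\pi$, then
$$\eta\cap(\theta\vee\zeta)\subseteq\pi\cap(\kappa\vee\zeta),$$
and (1) follows from Step 1 and Lemma 3.

Suppose that neither $\eta$ nor $\zeta$ is contained in $\pi$. By Step 3, $\omega\subseteq\eta$. By Step 2, $\omega\cap\zeta\not\subseteq\pi$, so $\eta\cap\zeta\not\subseteq\pi$. Step 3, applied to $\theta\vee(\eta\cap\zeta)$, shows that this theory contains $\omega$. Since $\omega$ satisfies (1) by Proposition 10,
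$$\eta\cap(\theta\vee\zeta)\subseteq\eta\cap(\omega\vee\zeta)\subseteq\omega\vee(\eta\cap\zeta)\subseteq\theta\vee(\eta\cap\zeta).\qquad∎$$

## 7. Proofs of the main theorems

*Proof of Theorem 1.* Necessity is Theorem A.

Varieties of the forms (iv), (v) and (vi) are upper-modular by Proposition 10, Proposition 11 and the dual of Proposition 11. Varieties of the forms (i)–(iii) of degree $>2$ are upper-modular by Theorem A. A variety of the form (ii) or (iii) of degree $\le2$ does not contain $\mathbf C$, and its component $\mathbf N$ has zero multiplication. It is therefore of the form (iv). ∎

*Proof of Theorem 2.* By Theorem B, the classification reduces to showing that each completely regular monoid variety $\mathbf V$ is upper-modular.

Sending a monoid variety to the semigroup variety it generates is a lattice embedding $\mathbb{MON}\to\mathbb{SEM}$ [3, Proposition 2.1]. The image of $\mathbf V$ satisfies $x\approx x^{n+1}$ for some $n$, so it is upper-modular by Proposition 10. An upper-modular element remains upper-modular in every sublattice containing it. Hence $\mathbf V$ is upper-modular in $\mathbb{MON}$.

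Finally, the periodic group varieties form a sublattice of $\mathbb{MON}$ that is known to be non-distributive (see [3, Section 1]). Some periodic group variety is therefore not codistributive in $\mathbb{MON}$. It is completely regular, so it is upper-modular. ∎
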